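\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\E{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\cW{\mathcal W}
\newcommand\cL{\mathcal L}
\newcommand\fa{\mathfrak a}
\newcommand\bck[1]{\left\langle#1\right\rangle}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator*\Av{Av}

\begin{document}
\title{The ideal glass phase of hard spheres with random shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
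The replica theory of Parisi and Zamponi predicts that in high dimension $d$ a liquid of hard spheres
condenses into an `ideal glass' at a packing fraction of about $2^{-d}d\ln d$, and that this glass jams at a
slightly greater density. We prove these predictions for the Mari--Kurchan model, the standard mean-field model
of hard spheres, allowing a $d^{-2}$ fraction of the spheres to be discarded. We locate both transitions up to
an error of $o(2^{-d}d)$, which is fine enough to separate them. Furthermore, we show that between the two
transitions the free energy is given by the one-step replica symmetry breaking formula of
[Parisi, Zamponi, J.~Chem.~Phys.~2005].
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
A central hypothesis in the theory of glasses is that a liquid which is kept from crystallising eventually runs
out of states. According to this picture, the configuration space of a dense liquid splits into exponentially
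many clusters. In each of them every particle is confined to a cage formed by its neighbours. At the
{\em Kauzmann density} the number of clusters that carry most of the volume ceases to be exponential, and the
free energy has a singularity. The resulting {\em ideal glass} can be compressed further, until its last clusters
disappear at the density of {\em glass close packing}.

Parisi and Zamponi turned this picture into a quantitative theory of hard spheres~\cite{PZ05,PZ10}. They obtained
a formula for the free energy of the glass and found that in dimension $d\to\infty$ both densities are
asymptotic to $2^{-d}d\ln d$~\cite{PZ06}. The theory, which is based on the non-rigorous replica method, has
since been developed in great detail~\cite{KPZ,PUZ}.

For ordinary hard spheres these predictions concern a branch of amorphous states that has no agreed mathematical
definition, and crystals are known to be denser~\cite{Klartag}. Mari and Kurchan~\cite{MK} studied a model in
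which this difficulty does not arise: each sphere sees each other sphere displaced by a fixed random vector. The
shifts destroy crystalline order while preserving the geometry of a contact, and so the predictions become
statements about the partition function itself. In this paper we prove these statements.

\subsection{The Mari--Kurchan model}\label{Sec_model}
Let $\TT=\RR^d/\Lambda$ be a flat torus of volume $V$, where the lattice $\Lambda$ has no non-zero vector shorter
than $5$. Write $|z|$ for the distance of $z\in\TT$ from $0$. Let $A=(A_{ij})_{1\le i<j\le N}$ be independent
uniformly random points of $\TT$. For $I\subset[N]$ we call $x\in\TT^I$ a {\em packing} if
\[|x_i-x_j+A_{ij}|\ge1\qquad\text{for all }i<j\text{ in }I.\]
Let $Z_I$ be the volume of the set of packings, and let
\[Z=Z_{[N]},\qquad Z_*=\max\{Z_I:|I|\ge(1-d^{-2})N\}.\]
Thus, $Z$ is the partition function, and $Z_*$ is its variant in which a few spheres may be discarded. With $B$
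the unit ball of $\RR^d$, set
\[p=\vol(B)/V,\qquad\lambda=(N-1)p,\qquad n=Nd.\]
As the spheres have diameter one, the packing fraction is $(1+O(1/N))2^{-d}\lambda$. The first moment
$\E Z=V^N(1-p)^{\binom N2}$ is the partition function of the liquid. Let $\phi,\Phi$ be the standard normal
density and distribution function, and put
\[\fa(m)=m\int_{\RR}\Phi(h)^{m-2}\phi(h)^2\dd h\qquad(0<m\le1),\qquad\text{so that }\fa(1)\approx0.9032.\]

\begin{theorem}\label{Thm_intro}
Let $d\to\infty$. Suppose that $\ln N=o(d\ln d)$ and that for a fixed $c\in\RR$,
\[\lambda=2\ln N+d\,\bigl(\ln d+2\ln\ln d+c+o(1)\bigr).\]
Let $c_{\rm K}=\ln(\e\,\fa(1)^2/2)\approx0.103$ and $c_{\rm GCP}=\ln(\pi\e^2/4)\approx1.758$. Then the following
hold with high probability.
\begin{enumerate}[(i)]
\item If $c\le c_{\rm K}$, then $\ln Z_*=\ln\E Z+o(n)$.
\item If $c_{\rm K}<c<c_{\rm GCP}$, then $0<Z_*\le\exp(-\Omega(n))\E Z$.
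\item If $c>c_{\rm GCP}$, then $Z_*=0$.
\end{enumerate}
\end{theorem}

Hence, both transitions occur at packing fraction $(1+o(1))2^{-d}d\ln d$, and the ideal glass occupies a window
of width about $1.655\cdot2^{-d}d$. The Minkowski--Hlawka theorem provides tori for which $\ln N=O(d)$ at these
densities. The term $2\ln N$ arises because the shifts make the spheres distinguishable. It reflects the
observation from~\cite{MK} that the Kauzmann density diverges if $N\to\infty$ with $d$ fixed.

\section{Main results}

\subsection{The free energy}
Theorem~\ref{Thm_intro} follows from a formula for the free energy, which covers larger tori such as
$\RR^d/5\mathbb Z^d$ as well. From here on we assume that $d\to\infty$ and that
\begin{equation}\label{eqregime}
\lambda\ge d,\qquad\ln V=O(d\ln d),\qquad\frac{\ln V-\lambda/2}d+\ln\lambda\ \longrightarrow\ s\in\RR.
\end{equation}
Equivalently, $s$ is the limit of $n^{-1}\ln(\lambda^n\E Z)$. It decreases as the density grows. Let
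\begin{equation}\label{eqPsi}
\Psi(m)=(1-m)\ln\frac{\sqrt{\e}\,\fa(m)}{2\sqrt\pi}+\frac12\ln m,\qquad
s_{\rm K}=\ln\frac{2\sqrt\pi}{\fa(1)}\approx1.367,\qquad s_{\rm GCP}=\frac{3\ln2-1}2\approx0.540.
\end{equation}

\begin{theorem}\label{Thm_main}
If $s<s_{\rm GCP}$, then $Z_*=0$ with high probability. If $s>s_{\rm GCP}$, then
\[\frac1n\ln(\lambda^nZ_*)\ \longrightarrow\ F(s)=\min_{0<m\le1}\frac{s+\Psi(m)}m\qquad\text{in probability.}\]
Moreover, $F(s)=s$ if $s\ge s_{\rm K}$, while $F(s)<s$ if $s_{\rm GCP}<s<s_{\rm K}$.
\end{theorem}

In particular, the limiting free energy is not analytic at $s_{\rm K}$. The expression $F$ is the one-step
replica symmetry breaking formula that Parisi and Zamponi derive from their small cage
expansion~\cite{PZ05,PZ10}, with the liquid entropy of the present model and contact value one inserted. The
variable $m$ is the number of replicas in Monasson's method~\cite{Monasson}, and the constant $Q_0\approx0.638$
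of the small cage expansion is $\fa(1)/\sqrt2$.

\subsection{Discussion and related work}
We are not aware of a previous rigorous result that locates either transition in the Mari--Kurchan model. For
ordinary hard spheres, Jenssen, Joos and Perkins~\cite{JJP} bound the entropy from below at packing fractions of
order $2^{-d}d$. Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} construct disordered packings of density
$(\frac12-o(1))2^{-d}d\ln d$, half the value predicted in~\cite{PZ06}.

Our results have two limitations. First, the proof depends on the randomness of the shifts and says nothing about
ordinary hard spheres. Second, while the upper bounds hold for $Z\le Z_*$, we prove the lower bound only for
$Z_*$. Discarding $d^{-2}N$ spheres alters $\lambda$ by $o(1)$, far less than the precision $o(d)$ of the
theorems. Still, it remains open whether the lower bound holds for $Z$.

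The Kauzmann transition is the continuous counterpart of condensation in random constraint satisfaction problems.
Condensation thresholds have been determined by comparing the random instance with a planted
one~\cite{ACO,BCHRV,CKPZ}. We use the formulation of this comparison in terms of a size-biased instance and the
Nishimori identity, as in~\cite{CKPZ} and, for hard constraints, in~\cite{CKM}. Planting was employed to simulate
the Mari--Kurchan model in~\cite{CJPZ}. Beyond condensation, Sly, Sun and Zhang~\cite{SSZ} computed the free
energy of random regular NAE-SAT by weighting each cluster by the $m$th power of its size. We use the same
weights, but clusters of packings have no finite combinatorial description. Instead we approximate them by cells
of a hyperplane tessellation, in the spirit of Hall's work on holes in dense random coverings~\cite{Hall}. Our
analysis of these cells relies on log-concavity, like the work of Shcherbina and Tirozzi on the
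perceptron~\cite{ST}. Finally, the coupling that takes us from the planted instance back to the random one is
modelled on the Bayesian proof, due to Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}, of the spread
lemma~\cite{FKNP}.

\section{Preliminaries and notation}\label{Sec_prelim}

Asymptotic notation refers to $d\to\infty$, and `w.h.p.' means with probability $1-o(1)$. The proofs involve fixed
parameters $m\in(0,1)$, $\delta\in(0,1)$ and $t>0$, chosen in this order. Implicit constants may depend on all of
them, except that those in terms $O(\delta)$ and $O(\delta n)$ depend on $m,s$ only. We let $M=\binom N2$, so that
$Mp=N\lambda/2$. The symbol $\Av$ denotes a uniform average. Since $V\ge(5/2)^d\vol(B)$, \eqref{eqregime} implies
\begin{equation}\label{eqsizes}
\lambda=\Theta(d\ln d),\qquad\ln V=\lambda/2-d\ln\lambda+O(d),\qquad2^d\le N\le\exp(O(d\ln d)).
\end{equation}
Thus, factors such as $2^N$ or $\exp(d^{O(1)})$ are $\exp(o(n))$.

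\subsection{Geometry}
If $\nu$ is uniform on the unit sphere or in $B$, then $\pr[\nu\cdot w\ge h]\le\exp(-dh^2/(2|w|^2))$ for $h>0$.
The function $\rho(w)=\vol((B+w)\setminus B)/\vol(B)$ on $\TT$ is symmetric and subadditive, and for an absolute
constant $c_0>0$,
\begin{equation}\label{eqrho}
c_0\min\{1,\sqrt d|w|\}\le\rho(w)\le d|w|.
\end{equation}
Let $r=30\sqrt{\ln d/d}$. The intersection of two balls of radius $R$ with centres at distance $\Delta$ lies in a
ball of radius $\sqrt{R^2-\Delta^2/4}$. Hence,
\begin{equation}\label{eqfar}
\text{balls of radius $1+o(1/d)$ with centres at distance at least $r/2$ meet in volume at most $d^{-20}\vol(B)$.}
\end{equation}

\subsection{Gaussian measures and Poisson processes}
Let $\gamma$ be the standard Gaussian measure on $\RR^n=(\RR^d)^N$ and let $\phi_n$ be its density. For a convex
set $C$ of positive measure write $\bck{\,\cdot\,}_C$ for the average over $u\sim\gamma(\,\cdot\mid C)$. Set
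$\bar u=\bck u_C$ and $\sigma_i^2=\bck{|u_i-\bar u_i|^2}_C/d$. By strong log-concavity~\cite{BGL},
\begin{equation}\label{eqlc}
\bck{\chi^2}_C-\bck\chi_C^2\le\bck{|\nabla\chi|^2}_C,\qquad\bck{\exp(z\cdot(u-\bar u))}_C\le\exp(|z|^2/2)
\end{equation}
for smooth $\chi$ and $z\in\RR^n$. In particular, the covariance matrix has norm at most one. We also use the
Khatri--\v Sid\'ak inequality~\cite{Khatri,Sidak}: $\gamma(C\cap C')\ge\gamma(C)\gamma(C')$ if $C$ is symmetric
and convex and $C'$ is a symmetric slab. For Poisson processes we use the Mecke formula, the formula for the
derivative of an expectation with respect to the intensity, and the Harris inequality; see~\cite{LP}.

Finally, two integrations by parts show that
\begin{equation}\label{eqa}
\int_\RR\Phi^{m-1}\Bigl(h+\frac\phi\Phi\Bigr)\phi\dd h=\fa(m),\qquad
\int_\RR\bigl(\Phi^m+(1-\Phi)^m-1\bigr)\dd h=2(1-m)\fa(m).
\end{equation}
The second formula gives $\fa(m)\sim\sqrt{\pi/(2m)}$ as $m\to0$. Consequently,
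\begin{equation}\label{eqends}
\Psi(0+)=-s_{\rm GCP},\qquad\Psi(1)=0,\qquad\Psi'(1)=s_{\rm K}.
\end{equation}

\section{Proof strategy}

This section states the main steps and deduces the theorems from them. The remaining proofs follow in
Sections~\ref{Sec_cage}--\ref{Sec_posterior}.

\subsection{Cages}
Within a cluster each coordinate can move by about $1/\lambda$. On this scale the curvature of the spheres is
negligible, and the cluster resembles a cell of the following tessellation. For a triple $a=(ij,\nu,h)$
consisting of a pair $i<j$, a unit vector $\nu\in\RR^d$ and $h=h_a\in\RR$ let
\[X_a(u)=\nu\cdot(u_i-u_j)/\sqrt2\qquad(u\in\RR^n).\]
Let $\omega$ be a Poisson process of triples in which $ij$ and $\nu$ are uniform and $h$ has intensity
$tn\dd h$. The hyperplanes $\{X_a=h_a\}$, $a\in\omega$, cut $\RR^n$ into convex cells, and the law of this
tessellation is translation-invariant. Let
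\[G=G(m,t)=\E\sum_{C}\gamma(C)^m,\]
where $C$ ranges over the cells. Further, let $\pr^*$ be the law of the pair $(\omega,C)$ obtained by weighting
each cell by $\gamma(C)^m/G$, and let $\E^*$ be the corresponding expectation.

\begin{proposition}\label{Prop_cage}
Let $0<m<1$ and $t>0$, and let $\sigma>0$ solve $1-\sigma^2=2t\fa(m)\sigma$. Then $\E^*|\sigma_1-\sigma|\to0$ and
\[\frac1n\ln G\ \longrightarrow\ g_t(m)=(1-m)\Bigl(\frac{1-\sigma^2}2-\ln\sigma\Bigr).\]
\end{proposition}

One unit of length in the tessellation will correspond to $\ell=2\sqrt2\,t/\lambda$ on the torus. As
$t\to\infty$ we have $\sigma\sim1/(2t\fa(m))$, and therefore
\begin{equation}\label{eqg}
g_t(m)-(1-m)\ln\bigl(\sqrt{2\pi}\,\lambda\ell\bigr)+\tfrac12\ln m\ \longrightarrow\ \Psi(m).
\end{equation}
Since $g_t$ is convex in $m$, the derivatives with respect to $m$ converge as well.

\subsection{The upper bound}
Smoothing the set of packings by a Gaussian of width $\ell$ leads to the following estimate.

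\begin{proposition}\label{Prop_upper}
For every $0<m<1$ we have $\E[(\lambda^nZ)^m]\le\exp(n(s+\Psi(m)+o(1)))$.
\end{proposition}

For $s<s_{\rm GCP}$ this only shows that $Z$ is very small. To rule out packings altogether we shrink the spheres.

\begin{lemma}\label{Lemma_shrink}
For every $\delta>0$ there is $L>0$ such that with probability at least $1-\e^{-n}$ the following holds. If a
packing of all $N$ spheres exists, then the packings of spheres of diameter $1-\delta/\lambda$ have volume at
least $\lambda^{-n}\e^{-Ln}$.
\end{lemma}

\subsection{The planted model}
For the lower bound we plant a {\em centre} $y\in\TT^N$ together with a nearby cell drawn from $\pr^*$. Given $y$,
write the shortest representative of $y_i-y_j+A_{ij}$ as
\begin{equation}\label{eqcoord}
-(1+\sqrt2\,\ell h)\,\nu,\qquad|\nu|=1.
\end{equation}
This assigns a triple $a=(ij,\nu,h)$ to every pair. Let $H=(\ln d)^{0.51}$. We call the pair {\em near} for $y$ if
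$h\le H$, and {\em deep} if $h<-H$. Because $\ell H=o(1/d)$, the probabilities $p_+,p_-$ of these two events are
$(1+o(1))p$. Let $q_{ij}(y,y')$ be the probability that $ij$ is near for both $y$ and $y'$. Finally, set
\[\Sigma=\Sigma(m)=s+\Psi(m)-m\Psi'(m),\qquad R=\Bigl(\frac{2\pi\e\ell^2}m\Bigr)^{n/2},\qquad
\bar f=\frac{V^N\e^{-n\Sigma}}R,\qquad v=\lambda^{-n}\e^{n\Psi'(m)}.\]
Informally, we expect $\e^{n\Sigma}$ clusters of volume $v$, each surrounded by a set of centres of volume $R$.

\begin{proposition}\label{Prop_planted}
For $0<m<1$ there is $K>0$ such that for all $\delta>0$ and all large enough $t$ there is a function
$f(y,x;A)\ge0$, $x,y\in\TT^N$, with the following properties. It depends only on $x-y$ and on the triples of the
pairs that are near for $y$. The function $f(y;A)=\int f(y,x;A)\dd x$ has mean one. Moreover:
\begin{description}
\item[PL1] If $f(y,x;A)>0$, then no pair is deep for $y$, at most $O(nH)$ pairs are near, and $x=y+\ell u$ for a
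vector $u$ with $|u|^2\le(1+\delta)n/m$ such that $X_a(u)\le h_a$ for all near pairs. At most $d^{-20}N$ indices,
called {\em outliers}, have $|u_i|^2>Kd$.
\item[PL2] $f(y;A)\le\e^{O(\delta n)}\bar f$ and $f(y,x;A)\le\e^{O(\delta n)}\bar f/v$.
\item[PL3] $\E[f(y;A)f(y';A)]\le\exp\bigl(O(\lambda^2)+6\sum_{i<j}q_{ij}(y,y')\bigr)$ for all $y,y'$.
\end{description}
\end{proposition}

The {\em planted model} is the triple $(y,x,A^*)$ whose density with respect to Lebesgue measure and the law of
$A$ is $V^{-N}f(y,x;A)$. Given $y$, $x$ and the near pairs with their triples, the other shifts of $A^*$ are
independent and uniform subject to not being near. The density of $A^*$ with respect to the law of $A$ is
$\cL(A)=V^{-N}\int f(y;A)\dd y$, whence
\begin{equation}\label{eqL}
\pr[\cL(A^*)<\e^{-d}]\le\e^{-d}.
\end{equation}
Let $(y',x')$ be a fresh sample from the conditional law of $(y,x)$ given $A^*$. Then $(y',x',A^*)$ has the same
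law as $(y,x,A^*)$; this is the Nishimori identity. By {\bf PL1}, the centres compatible with a given $x'$ have
volume at most $\e^{O(\delta n)}R$. Thus {\bf PL2} shows that if $\cL(A^*)\ge\e^{-d}$, then
\begin{equation}\label{eqdensity}
\text{the density of $x'$ given $A^*$ is at most }\exp(-n(\Sigma-O(\delta)))/v.
\end{equation}
Call a configuration an {\em almost packing} if it becomes a packing upon discarding at most $d^{-10}N$ spheres.

\begin{lemma}\label{Lemma_almost}
W.h.p.\ both $x$ and $x'$ are almost packings for $A^*$.
\end{lemma}
\begin{proof}
It suffices to consider $x$. Discard the outliers. If a remaining pair is near, then its distance in $x$ is at
least $1+\sqrt2\ell(h_a-X_a(u))\ge1$. If it is not near, then it overlaps with probability at most
$2p\,\pr[|b+\ell(u_i-u_j)|>1+\sqrt2\ell H]$, where $b$ is uniform in $B$. Since $\ell|u_i-u_j|^2=o(1)$, the last
event requires $b\cdot(u_i-u_j)\ge H$, which has probability at most $\exp(-H^2/(8K))\le d^{-30}$. So w.h.p.\ at
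most $d^{-20}N$ remaining pairs overlap, and we discard one sphere from each.
\end{proof}

The key point is that $y'$ is unrelated to $y$ whenever $\Sigma>0$. Let $z=y'-y$. Call $i,j$ {\em close} if
$|z_i-z_j|\le r$, and let $S(z)$ be the set of indices that are close to at least $d^{-20}N$ others.

\begin{proposition}\label{Prop_posterior}
If $\Sigma(m)>0$, $\delta$ is small enough and $t$ is large enough, then $|S(z)|\le d^{-10}N$ w.h.p.
\end{proposition}

\begin{corollary}\label{Cor_lower}
If $0<m<1$ and $\Sigma(m)>0$, then $n^{-1}\ln(\lambda^nZ_*)\ge\Psi'(m)+\Sigma(m)-o(1)$ w.h.p.
\end{corollary}
\begin{proof}
Couple $A$ and $A^*$ as follows. Draw $y$, $x$ and the set $\xi$ of triples of the near pairs of $A^*$
independently of $A$. A pair that does not occur in $\xi$ keeps its shift $A_{ij}$, unless it is near for $y$
under $A$. In that case its shift is resampled subject to not being near. Finally draw $(y',x')$ given $A^*$.

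Condition on everything except $A$. If $ij$ occurs in $\xi$, then $A_{ij}$ is uniform. Otherwise
$A_{ij}=A_{ij}^*$ with probability $1-p_+$, and with probability $p_+$ the shift $A_{ij}$ is uniform subject to
being near. Discard $S(z)$, the outliers of $x'$, and the spheres from Lemma~\ref{Lemma_almost}. At most
$d^{-20}N^2$ close pairs remain. For any other remaining pair, $x_i'-y_i$ and $x_j'-y_j$ have distance at least
$r/2$, because $\ell\sqrt d=o(r)$. By \eqref{eqfar}, the expected number of remaining pairs that overlap in $x'$
under $A$ is thus at most
\[|\xi|p+d^{-20}N^2p_++d^{-20}Mp=o(d^{-10}N).\]
Hence w.h.p.\ $x'$ lies in the set of configurations that become packings for $A$ upon discarding at most
$d^{-2}N$ spheres. This set has volume at most $\sum_IZ_IV^{N-|I|}\le\e^{o(n)}Z_*$. As $x'$ is independent of $A$
given $A^*$, \eqref{eqL} and \eqref{eqdensity} imply that $Z_*\ge v\exp(n(\Sigma-O(\delta)))$ w.h.p. Now let
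$\delta\to0$.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Each subsystem with $|I|\ge(1-d^{-2})N$ satisfies \eqref{eqregime} with the same $s$, and there are $\e^{o(n)}$
of them. Hence Proposition~\ref{Prop_upper}, Markov's inequality and a union bound show that for every $0<m<1$,
\begin{equation}\label{equpper}
n^{-1}\ln(\lambda^nZ_*)\le(s+\Psi(m))/m+o(1)\qquad\text{w.h.p.}
\end{equation}

Suppose that $s<s_{\rm GCP}$. After rescaling, spheres of diameter $1-\delta/\lambda$ satisfy \eqref{eqregime}
with $s+\delta/2$ in place of $s$. Choose $\delta$ so that $s+\delta/2<s_{\rm GCP}$. By \eqref{eqends}, the bound
\eqref{equpper} for the smaller spheres tends to $-\infty$ as $m\to0$. Thus Lemma~\ref{Lemma_shrink}, applied to
each $I$, yields $Z_*=0$ w.h.p.

Suppose that $s>s_{\rm GCP}$. The function $m\mapsto(s+\Psi(m))/m$ tends to $+\infty$ as $m\to0$, and its
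derivative is $-\Sigma(m)/m^2$. Let $m_0\in(0,1]$ be its smallest minimiser. Then there are $m<m_0$ arbitrarily
close to $m_0$ with $\Sigma(m)>0$. So Corollary~\ref{Cor_lower} gives the lower bound $\Psi'(m_0)+\Sigma(m_0)$.
If $m_0<1$, then $\Sigma(m_0)=0$ and $\Psi'(m_0)=F(s)$. If $m_0=1$, then $\Psi'(1)+\Sigma(1)=s=F(s)$. Together
with \eqref{equpper} this proves convergence.

Finally, $\Sigma(1)=s-s_{\rm K}$. If $s<s_{\rm K}$, then $m=1$ is not a minimiser, and so $F(s)<s$. If
$s>s_{\rm K}$, then Corollary~\ref{Cor_lower} with $m\to1$ shows that $F(s)\ge s$, and hence $F(s)=s$. The case
$s=s_{\rm K}$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_intro}]
By Stirling's formula, $\ln V=\ln N+\frac d2\ln(2\pi\e/d)+o(d)$. Moreover, $\ln\lambda=\ln d+\ln\ln d+o(1)$. Thus
\eqref{eqregime} holds with $s=(\ln(2\pi\e)-c)/2$, and Theorem~\ref{Thm_main} applies.
\end{proof}

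\section{The cells of the tessellation}\label{Sec_cage}

In this section we prove Proposition~\ref{Prop_cage}. We first show that a cell looks Gaussian in the direction of
a new hyperplane. Then we determine the variances $\sigma_i^2$ from the divergence theorem.

\begin{lemma}\label{Lemma_Gauss}
Fix $i$ and a convex set $C$ of positive measure, and choose $j\ne i$ and a unit vector $\nu$ uniformly. Then the
L\'evy--Prokhorov distance between the law of $(\nu\cdot(u_i-\bar u_i),\nu\cdot(u_j-\bar u_j))$ under
$\gamma(\,\cdot\mid C)$ and $\mathcal N(0,\sigma_i^2)\otimes\mathcal N(0,\sigma_j^2)$ tends to zero in
probability, uniformly in $i$ and $C$.
\end{lemma}
\begin{proof}
We follow Diaconis and Freedman~\cite{DF}. Let $w,w'$ be independent copies of $u-\bar u$. By \eqref{eqlc}, each
inner product among $w_i,w_j,w_i',w_j'$ has variance $O(d)$. As the covariance matrix has norm at most one,
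$\Av_j|\tr\Cov(u_i,u_j)|=O(d/\sqrt N)$. So the Gram matrix of these four vectors, divided by $d$, differs from
$\mathrm{diag}(\sigma_i^2,\sigma_j^2,\sigma_i^2,\sigma_j^2)$ by $o(1)$ in probability. Hence, averaged over
$\nu$, their projections on $\nu$ are asymptotically independent Gaussians. Consequently, the characteristic
function of $(\nu\cdot w_i,\nu\cdot w_j)$ given $\nu$ has the asserted mean up to $o(1)$, and its variance is
$o(1)$.
\end{proof}

Let $\sigma_{ij}^2=(\sigma_i^2+\sigma_j^2)/2$ and $\tau=2t\fa(m)$, and define
\[\Delta_i(C)=1-\sigma_i^2-\tau\Av_{j\in[N]}\sigma_i^2/\sigma_{ij}.\]

\begin{lemma}\label{Lemma_virial}
We have $\E^*[\Delta_i^2]=o(1)$ for every $i$.
\end{lemma}
\begin{proof}
Apply the divergence theorem on $C$ to $\phi_n/\gamma(C)$ times the vector field whose $i$th block is
$u_i-\bar u_i$ and whose other blocks vanish. The divergence integrates to $d(1-\sigma_i^2)$. So this number is
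the sum of the fluxes through the facets of $C$, and only triples that involve $i$ contribute.

We compute the expected total flux by means of the Mecke formula. Add a triple $(ij,\nu,h)$ to $\omega$, let
$X=\nu\cdot(u_i-u_j)/\sqrt2$ and $Y=\nu\cdot u_i/\sqrt2$, and consider an old cell $C$. Let
$C_h=C\cap\{X\le h\}$ and $W(h)=\gamma(C_h)/\gamma(C)$. The new cell $C_h$ has weight $W(h)^m\gamma(C)^m$, and
its flux through the new facet is
\[\frac{W'(h)}{W(h)}\bigl(\bck{Y\mid X=h}_C-\bck Y_{C_h}\bigr).\]
By the symmetry $(\nu,h)\mapsto(-\nu,-h)$, the cell on the other side makes the same average contribution.
Triples that involve $i$ have intensity $2td\dd h$. Thus, multiplying by $\Delta_i$ and integrating over $h$, we
obtain
\begin{equation}\label{eqvirial}
\E^*[\Delta_i\cdot(1-\sigma_i^2)]
=4t\,\E^*\Av_{j,\nu}\bck{\Delta_i(C_X)\,W(X)^{m-1}\bigl(Y-\bck Y_{C_X}\bigr)}_C.
\end{equation}

The integrand is uniformly integrable, which also justifies the use of the Mecke formula. Indeed, $\Delta_i$ is
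bounded, and $W(X)$ is uniform on $[0,1]$, so $W(X)^{m-1}$ has a finite moment of some order greater than one.
By \eqref{eqlc} all moments of $Y-\bck Y_C$ are bounded. By Hardy's inequality they control those of
$\bck Y_{C_X}-\bck Y_C$.

Moreover, \eqref{eqlc} shows that conditioning on an event whose probability is bounded away from zero changes
each $\sigma_k^2$ by $O(d^{-1/2})$. Since $\sigma_i^2/\sigma_{ij}$ is a uniformly continuous function of
$(\sigma_i,\sigma_j)$, we may replace $\Delta_i(C_X)$ by $\Delta_i(C)$ at a cost of $o(1)$. Next, we claim that
in probability over $j,\nu$,
\[\bck{W(X)^{m-1}\bigl(Y-\bck Y_{C_X}\bigr)}_C=\fa(m)\,\frac{\sigma_i^2}{2\sigma_{ij}}+o(1).\]
If $\sigma_i\to0$, then both sides tend to zero by Lemma~\ref{Lemma_Gauss} and the moment bounds. If $\sigma_i$
stays away from zero, then Lemma~\ref{Lemma_Gauss} lets us replace $(X,Y)$ by a Gaussian vector in which $X$ has
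variance $\sigma_{ij}^2$ and $\Cov(X,Y)=\sigma_i^2/2$. The claim then follows from \eqref{eqa}. Hence the right
side of \eqref{eqvirial} equals $\E^*[\Delta_i\cdot\tau\Av_j\sigma_i^2/\sigma_{ij}]+o(1)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_cage}]
With $W$ as above, let $\kappa(C)=\Av_{ij,\nu}\int(W^m+(1-W)^m-1)\dd h$. By \eqref{eqlc}, $\kappa$ is bounded
uniformly over all convex sets. A new hyperplane replaces $\gamma(C)^m$ by $(W^m+(1-W)^m)\gamma(C)^m$. Therefore
$G<\infty$, $G(m,0)=1$ and
\begin{equation}\label{eqderiv}
\frac1n\frac{\partial}{\partial t}\ln G=\E^*\kappa(C).
\end{equation}
(To be precise, apply the derivative formula to the triples with $|h|\le L$, integrate over $t$ and let
$L\to\infty$. The sum $\sum_C\gamma(C)^m$ increases with $L$.) By Lemma~\ref{Lemma_Gauss}, \eqref{eqlc} and
\eqref{eqa},
\[\kappa(C)=2(1-m)\fa(m)\Av_{ij}\sigma_{ij}+o(1).\]

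Given $C$, let $\hat\sigma$ be the positive root of $x\mapsto1-x^2-\tau\Av_jx^2/\sqrt{(x^2+\sigma_j^2)/2}$. The
average increases with $x$, so $|\sigma_i^2-\hat\sigma^2|\le|\Delta_i|$ for all $i$. Thus Lemma~\ref{Lemma_virial}
gives $\E^*\Av_i|\sigma_i-\hat\sigma|=o(1)$. Substituting this into the equation for $\hat\sigma$, we find
$1-\hat\sigma^2=\tau\hat\sigma+o(1)$ in probability. Hence $\E^*|\sigma_i-\sigma|\to0$, and \eqref{eqderiv}
converges to $2(1-m)\fa(m)\sigma$. This is $\partial g_t(m)/\partial t$, and $g_0(m)=0$. Dominated convergence
completes the proof.
\end{proof}

\section{The fractional moment}

\subsection{Proof of Proposition~\ref{Prop_upper}}
Let $\tilde\phi$ be the restriction of $\phi_n$ to the set of $u$ with $|u_i|^2\le2d/m$ for all $i$. By Markov's
inequality, $\int\tilde\phi^m\ge2^{-N}\int\phi_n^m=2^{-N}((2\pi)^{1-m}/m)^{n/2}$. Let
\[U(y)=\int\one\{y+\ell u\text{ is a packing}\}\,\tilde\phi(u)\dd u.\]
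If $Z>0$, then $U(y)$ equals $Z\ell^{-n}$ times the average of $\tilde\phi((x-y)/\ell)$ over all packings $x$.
Hence, by the concavity of the $m$th power,
\begin{equation}\label{eqJensen}
(Z\ell^{-n})^m\,\ell^n\int\tilde\phi^m\le\int U(y)^m\dd y.
\end{equation}
We claim that
\begin{equation}\label{eqU}
\E[U(y)^m]\le\exp(-N\lambda/2+o(n))\,G.
\end{equation}
The proposition follows by combining \eqref{eqJensen}, \eqref{eqU}, Proposition~\ref{Prop_cage} and \eqref{eqg},
and letting $t\to\infty$.

Write the shortest representative of $y_i-y_j+A_{ij}$ as $-b\nu$ with $b>0$. Suppose that $\tilde\phi(u)>0$ and
that $y+\ell u$ is a packing. Then $b\ge1/2$, and $1\le b-\ell\nu\cdot(u_i-u_j)+\ell^2|u_i-u_j|^2$. Since
$b-1\le(b^d-1)/d$, the triple $a=(ij,\nu,h)$ with
\[h=\frac{b^d-1}{\sqrt2\,\ell d}+\frac{8\ell d}m\]
satisfies $X_a(u)\le h$. (We use this parametrisation instead of \eqref{eqcoord} in the present proof only.) Keep
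just these linear constraints, and only those with $h\le H$. Their offsets $h$ have constant intensity $2tn\dd h$
on their range. As $\ell d=o(1)$, the expected number of constraints with $h<-H$ is
$\mu=N\lambda/2-2tnH+o(n)$.

The constraints form a Poisson process of slightly greater intensity, conditioned on no pair occurring twice.
This event has probability $\exp(-O(\lambda^2))$. As extra constraints only decrease the integral, we may pass to
the Poisson process of the original intensity at the cost of a factor $\exp(O(\lambda^2))$.

Insert the constraints with $h<-H$ last, one at a time. Each $u$ in the support of $\tilde\phi$ satisfies such a
constraint with probability at most $\exp(-mH^2/8)$. By Jensen's inequality, the constraint multiplies the $m$th
power of the integral by a factor whose conditional mean is at most $\exp(-m^2H^2/8)\le1/d$. So these constraints
contribute a factor of at most $\exp(-\mu(1-1/d))=\exp(-\mu+o(n))$.

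The remaining constraints are half-spaces, with intensity $2tn\dd h$ on $[-H,H]$. Each hyperplane bounds two
half-spaces, and the non-empty intersections obtained by orienting a set of hyperplanes are its cells. Comparing
the two Poisson densities, we see that the expected $m$th power of the Gaussian measure of the intersection is
$\exp(-2tnH)$ times $\E\sum_C\gamma(C)^m$, where $C$ ranges over the cells formed by the triples of $\omega$ with
$|h|\le H$. The last expectation is at most $G$, and \eqref{eqU} follows.\qed

\subsection{Proof of Lemma~\ref{Lemma_shrink}}
Let $h_{ij}(x)=\lambda(|x_i-x_j+A_{ij}|-1)$ and $J(x)=\sum_{i<j}\exp(-h_{ij}(x))$. Suppose that $x$ is a packing,
and let $\nu_{ij}$ be the direction of the shortest representative of $x_i-x_j+A_{ij}$. Let $C$ be the set of all
$u$ such that $|u_i|^2\le2d$ for all $i$ and $|\nu_{ij}\cdot(u_i-u_j)|\le h_{ij}(x)+\delta$ for all $i<j$. For
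$u\in C$ the configuration $x+u/\lambda$ lies in the set $\mathcal P$ of packings of the smaller spheres. By the
Khatri--\v Sid\'ak inequality there is $L_1=L_1(\delta)$ such that
\begin{equation}\label{eqSidak}
\vol(C)\ge\gamma(C)\ge2^{-N}\exp(-L_1J(x)).
\end{equation}
It remains to show that $J(x)=O(n)$. For $u\in C$ we have
$h_{ij}(x\pm u/\lambda)\le h_{ij}(x)\pm\nu_{ij}\cdot(u_i-u_j)+o(1)$. So at least one of the two configurations
$x\pm u/\lambda$ has $J\ge J(x)/2$. As $C$ is symmetric, \eqref{eqSidak} implies
\[\int_{\mathcal P}\exp(4L_1J)\ge\lambda^{-n}2^{-N-1}\exp(L_1J(x)).\]
On the other hand, the expectation of the left side factorises over the pairs. Because
\[\int_{|w|\ge1-\delta/\lambda}\exp(-\lambda(|w|-1))\dd w=O(d\vol(B)/\lambda),\]
this expectation is at most $V^N\exp(-N\lambda/2+O(n))=\lambda^{-n}\exp(O(n))$. By Markov's inequality, with
probability at least $1-\e^{-n}$ every packing satisfies $J(x)=O(n)$.\qed

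\section{The planted model}

In this section we prove Proposition~\ref{Prop_planted}. Draw $(\omega,C)$ from $\pr^*$, and draw $u$ from
$\gamma(\,\cdot\mid C)$. Replacing $(\nu,h)$ by $(-\nu,-h)$ where necessary, we {\em orient} every triple so that
$X_a\le h_a$ on $C$. Thus $h_a<0$ if and only if the hyperplane separates $C$ from the origin. Let $\zeta$ be the
set of oriented triples with $|h_a|\le H$.

\begin{lemma}\label{Lemma_good}
There is $K=K(m)$ such that for $t$ large enough the following hold jointly with probability at least $1/2$.
\begin{enumerate}[(i)]
\item $|\ln\gamma(C)-ng_t'(m)|\le\delta n$.
\item $\bigl||u|^2-n/m\bigr|\le\delta n/m$, and at most $d^{-20}N$ indices have $|u_i|^2>Kd$.
\item $|\zeta|=O(nH)$, and at most $d^{-20}N$ oriented triples have $h_a<-H$.
\item $\sum_{a\in\zeta}h_a\ge tnH^2-O(nH)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\E^*[\gamma(C)^\theta]=G(m+\theta,t)/G(m,t)$. As $g_t$ is differentiable, Proposition~\ref{Prop_cage}
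and Markov's inequality show that (i) holds w.h.p.

By translation invariance, $\E\sum_C\gamma(C-w)^m=G$ for all $w\in\RR^n$. In other words,
\begin{equation}\label{eqshift}
\E^*\bigl[\bck{\exp(w\cdot u)}_C^m\bigr]=\exp(m|w|^2/2).
\end{equation}
By Jensen's inequality and \eqref{eqlc}, this yields
\begin{equation}\label{eqsubG}
\E^*\exp(w\cdot\bar u)\le\exp(|w|^2/(2m)),\qquad\E^*\exp(w\cdot u)\le\exp(|w|^2/m).
\end{equation}
Integrating against a Gaussian $w$, we obtain $\E^*(m|\bar u|^2/n-1)_+=o(1)$, and
$\pr^*[|u_i|^2>Kd]\le\e^{-d}$ for a suitable $K$. Further, the Laplacian of \eqref{eqshift} at $w=0$ reads
$\E^*[m|\bar u|^2+|u-\bar u|^2]=n$. Proposition~\ref{Prop_cage} shows that $\E^*|u-\bar u|^2=(\sigma^2+o(1))n$.
Hence $\E^*\bigl|m|\bar u|^2/n-1\bigr|\le\sigma^2+o(1)$. Since $\sigma\to0$ as $t\to\infty$, (ii) holds with
probability at least $0.9$ for large $t$.

By the Mecke formula, the oriented triples with offset $h$ have intensity
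\[2tn\,\E^*\Av_{ij,\nu}W(h)^m\dd h\le2tn\,\bigl(\E^*\Av_{ij,\nu}W(h)\bigr)^m\dd h.\]
This is at most $2tn\dd h$, and for $h<0$ it is at most $2tn\exp(-m^2h^2/4)\dd h$ by \eqref{eqsubG}. By Markov's
inequality, with probability at least $0.9$ statement (iii) holds and only $O(n)$ triples have $h_a<0$.

Finally, for the unweighted process $\omega$ we have $\sum_{a:|h_a|\le H}|h_a|\ge tnH^2-n$ w.h.p. This event and
the weight $\sum_C\gamma(C)^m$ are both increasing in $\omega$. By the Harris inequality the event also holds
w.h.p.\ under $\pr^*$. If only $O(n)$ offsets are negative, then (iv) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_planted}]
Condition on the event from Lemma~\ref{Lemma_good}. Obtain $\xi$ from $\zeta$ by deleting all triples whose pair
$ij$ occurs more than once. Given $y$, let $x=y+\ell u$, define the shifts of the pairs in $\xi$ by
\eqref{eqcoord}, and choose all other shifts independently and uniformly subject to not being near. Let
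$f(y,x;A)$ be the density of the outcome with respect to Lebesgue measure in $x$ and the law of $A$. Then
{\bf PL1} holds by construction.

To estimate $f$, note that under the law of $A$ the triples \eqref{eqcoord} with $|h|\le H$ have intensity
$2tn\,\theta(h)\dd h$, where $\theta(h)=(1+\sqrt2\ell h)^{d-1}=1+o(1)$. We measure sets of $k$ triples by the
$k$-fold product of this intensity, divided by $k!$. With respect to this measure, the density of $\zeta$ before
the conditioning is
\begin{equation}\label{eqpi}
\hat\pi(\zeta)=\frac{\exp(-2tnH)}{G\prod_{a\in\zeta}\theta(h_a)}\ \E\sum_{C'}\gamma(C'\cap P(\zeta))^m.
\end{equation}
Here $P(\zeta)$ is the intersection of the half-spaces $\{X_a\le h_a\}$, $a\in\zeta$, and $C'$ ranges over the
cells formed by the triples of $\omega$ with $|h|>H$. In particular,
\begin{equation}\label{eqmono}
\hat\pi(\zeta\cup\zeta')\le2^{|\zeta'|}\hat\pi(\zeta).
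\end{equation}
The sets of triples that may have been deleted have total measure $(1+O(p^2))^M=\exp(O(\lambda^2))$, even with a
weight of two per triple. So the density $\pi$ of $\xi$ satisfies $\pi\le\exp(O(\lambda^2))\hat\pi$. Moreover, if
$\xi$ is the set of triples of the near pairs of $A$, then
\begin{equation}\label{eqf}
f(y;A)=\pi(\xi)(1-p_+)^{|\xi|-M}.
\end{equation}

{\em Proof of {\bf PL2}.} A cell that satisfies (ii) and (iii) of Lemma~\ref{Lemma_good} is determined by $\zeta$
and by a set of at most $d^{-20}N$ further hyperplanes, namely those that separate it from the origin. These have
$|h|\le|u|\le n$. By \eqref{eqsizes}, the expected number of such sets is $\exp(o(n))$. Hence, on the event of the
lemma, the expectation in \eqref{eqpi} may be replaced by $\exp(nmg_t'(m)+O(\delta n))$.

Next, let $\eps=\sqrt2\ell(d-1)=O(1/\ln d)$. Then $\eps H=o(1)$ and $\eps^2H^3=o(1)$. Thus (iii) and (iv) give
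\[\sum_{a\in\zeta}\ln\theta(h_a)\ge\eps tnH^2-o(n),\qquad\text{while}\qquad
Mp_+=\frac{N\lambda}2+2tn\int_0^H\theta(h)\dd h=\frac{N\lambda}2+2tnH+\eps tnH^2+o(n).\]
Integrating over the deleted triples costs another factor $\exp(O(\lambda^2))$. Altogether, \eqref{eqpi} and
\eqref{eqf} yield
\[f(y;A)\le\exp\bigl(N\lambda/2+n(mg_t'(m)-g_t(m))+O(\delta n)\bigr).\]
By \eqref{eqregime} and \eqref{eqg}, this equals $\e^{O(\delta n)}\bar f$ for large $t$. Finally, the joint density
with $\ell u$ carries the additional factor $\ell^{-n}\phi_n(u)/\gamma(C)$. By (i), (ii) and \eqref{eqg} this
factor is $\e^{O(\delta n)}/v$. Only outliers can wrap around the torus, so at most $\exp(o(n))$ admissible
vectors $u$ give rise to the same $x$. This proves {\bf PL2}.

{\em Proof of {\bf PL3}.} Suppose that $k$ pairs are near for both $y$ and $y'$. Let $\xi_0$ and $\xi_0'$ be the
triples of the pairs that are near only for $y$ and only for $y'$, respectively. By \eqref{eqmono} and
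\eqref{eqf},
\[f(y;A)f(y';A)\le\exp(O(\lambda^2))(1-p_+)^{-2M}\,4^k\,\hat\pi(\xi_0)\hat\pi(\xi_0').\]
The left side vanishes unless $|\xi_0|+|\xi_0'|=O(nH)$. Fix $\xi_0,\xi_0'$ and integrate over the other shifts.
Each of them contributes a factor $1-2p_++q_{ij}+4q_{ij}$. Inserting the missing $O(nH)$ factors costs
$\exp(O(pnH))=\exp(O(\lambda^2))$. Since $\hat\pi$ integrates to one and
$1-2p_++5q_{ij}\le(1-p_+)^2\exp(6q_{ij})$, we obtain {\bf PL3}.
\end{proof}

\section{The posterior}\label{Sec_posterior}

We conclude with the proof of Proposition~\ref{Prop_posterior}. Call $z\in\TT^N$ {\em concentrated} if some ball
of radius $r$ contains at least $0.99N$ of its entries. The proposition is immediate from
Lemmas~\ref{Lemma_middle} and~\ref{Lemma_cluster} below.

\subsection{Intermediate overlaps}
\begin{lemma}\label{Lemma_middle}
W.h.p.\ either $|S(z)|\le d^{-10}N$ or $z$ is concentrated.
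\end{lemma}
\begin{proof}
By \eqref{eqL}, for any measurable $\mathcal Z\subset\TT^N$,
\begin{equation}\label{eqsecond}
\pr[z\in\mathcal Z]\le\e^{-d}+\e^dV^{-N}\int_{\mathcal Z}\E[f(0;A)f(z;A)]\dd z.
\end{equation}
Suppose that $|S(z)|=k>d^{-10}N$. A maximal family of points $z_i$, $i\in S(z)$, at mutual distances greater than
$2r$ has at most $d^{20}$ members. The balls of radius $2r$ around its members cover the other $z_i$, $i\in S(z)$.
So the proportion of $\TT^N$ occupied by such $z$ is at most
\begin{equation}\label{eqvolume}
\binom Nk\,k^{d^{20}}\bigl(d^{20}\vol(2rB)/V\bigr)^{k-d^{20}}=\exp(-(1/2-o(1))\lambda k),
\end{equation}
where we used \eqref{eqsizes}. Further, if $S(z)$ contains $\chi$ close pairs, then \eqref{eqfar} gives
$\sum q_{ij}\le p_+\chi+O(d^{-20}N\lambda)$.

If $k\le N/100$, then $\chi\le k^2/2$, and {\bf PL3} bounds the integrand in \eqref{eqsecond} by
$\exp(\lambda k/10)$. If $k>N/100$ and $z$ is not concentrated, then $\chi\le0.99Nk/2$. In this case we use that
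$f\le\exp(N\lambda/2+O(n))$ by {\bf PL2}, and that $f$ vanishes if there is a deep pair. The integrand is thus at
most
\[\exp(N\lambda+O(n))\prod_{i<j}(1-2p_-+q_{ij})\le\exp((0.495+o(1))\lambda k).\]
In either case the factor \eqref{eqvolume} dominates, and the sum over $k$ is $o(\e^{-d})$.
\end{proof}

\subsection{The planted cluster}
The remaining case requires an estimate that is accurate up to $\exp(O(\delta n))$. We first show that if $z$ is
concentrated, then $x'$ is very close to a translate of $x$. For $w\in\TT^N$ let
\[D(w)=p\sum_{i<j}\rho(w_i-w_j).\]

\begin{lemma}\label{Lemma_rigid}
There is $D_0=D_0(m,s)$ such that w.h.p.\ either $z$ is not concentrated or $D(x'-x)\le D_0n$.
\end{lemma}
\begin{proof}
In this proof the implicit constants in $O(n)$ depend on $m,s$ only. Let $\cW$ be the set of all $w$ with
$D(w)>D_0n$ such that some ball of radius $2r$ contains at least $0.98N$ entries of $w$. If the assertion fails,
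then $x'-x\in\cW$ by {\bf PL1}.

Two fixed configurations with difference $w$ are both almost packings for $A$ with probability at most
$\exp(-N\lambda/2-D(w)+o(n))$. Integrate this bound over $(y,x)$ by way of {\bf PL1} and {\bf PL2}, and over $x'$
by way of \eqref{eqdensity}. In view of Lemma~\ref{Lemma_almost} we get
\begin{equation}\label{eqW}
\pr[x'-x\in\cW]\le o(1)+\frac{\bar fR\,\e^{-N\lambda/2+O(n)}}{v^2}\int_\cW\e^{-D(w)}\dd w
\le o(1)+\lambda^n\e^{O(n)-D_0n/5}\int_\cW\e^{-4D(w)/5}\dd w.
\end{equation}

For $w\in\cW$ let $T$ be the set of indices $i$ for which $w_i$ is within $3r$ of the centre of the ball. By
\eqref{eqfar}, each $i\notin T$ has $\rho(w_i-w_j)\ge0.99$ for the at least $0.98N$ indices $j$ with $w_j$ in the
ball. Averaging over $j\in T$ for the pairs inside $T$, we find $j\in T$ such that
\[D(w)\ge0.9\lambda(N-|T|)+0.4\lambda\sum_{i\in T}\rho(w_i-w_j).\]
By \eqref{eqsizes} and \eqref{eqrho}, both $V\e^{-0.7\lambda}$ and
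\[\int_{|b|\le6r}\e^{-0.3\lambda\rho(b)}\dd b
\le\int_{\RR^d}\e^{-0.3c_0\lambda\sqrt d|b|}\dd b+\vol(6rB)\e^{-0.3c_0\lambda}\]
are at most $(c_1/\lambda)^d$ for an absolute constant $c_1$. Summing over $T$ and $j$, we conclude that the last
integral in \eqref{eqW} is at most $\lambda^{-n}\e^{O(n)}$. Thus \eqref{eqW} is $o(1)$ if $D_0$ is large enough.
\end{proof}

\begin{lemma}\label{Lemma_cluster}
Under the assumptions of Proposition~\ref{Prop_posterior}, w.h.p.\ $z$ is not concentrated.
\end{lemma}
\begin{proof}
Fix a $\lambda^{-2}$-net of $\TT$ with $\exp(O(\lambda))$ points. Suppose that $z$ is concentrated and that
$D(x'-x)\le D_0n$. Then the net contains points $b,b'$ such that
\begin{equation}\label{eqbb}
\sum_i\rho(x_i'-x_i-b)\le3D_0n/\lambda\qquad\text{and}\qquad|z_i-b'|\le2r\text{ for at least $0.99N$ indices $i$.}
\end{equation}
Let $\beta=\delta/D_0$ and define
\[\psi(w)=\inf_{w'\in\RR^d}\Bigl\{\frac{m|w'|^2}{2\ell^2}+\beta\lambda\rho(w+w')\Bigr\}\qquad(w\in\TT).\]
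By {\bf PL1} and \eqref{eqbb},
\begin{equation}\label{eqpsi}
\sum_i\psi(y_i'-x_i-b)\le n/2+4\delta n.
\end{equation}

Condition on $y$, $x$ and the near pairs for $y$ with their triples, and fix $b,b'$. We bound the expected volume
of the set $\mathcal Y$ of all $y'$ that satisfy \eqref{eqpsi}, the second part of \eqref{eqbb}, and
$f(y';A^*)>0$. Suppose that $k$ indices have $|z_i-b'|>3r$. Then at least $0.99Nk$ pairs are not close. By
\eqref{eqfar}, each of them that is not near for $y$ is deep for $y'$ with probability at least $0.9p$,
independently. Only $O(nH)$ pairs are near for $y$. So $f(y';A^*)>0$ has conditional probability at most
$\exp(-0.7\lambda k+o(n))$. Consequently,
\begin{equation}\label{eqY}
\E\vol(\mathcal Y)\le\e^{n/2+5\delta n}\prod_{i=1}^N
\int_\TT\exp\bigl(-\psi(w-x_i-b)-0.7\lambda\one\{|w-y_i-b'|>3r\}\bigr)\dd w.
\end{equation}
By \eqref{eqrho},
\[\psi(w)\ge\min\Bigl\{\frac{m|w|^2}{2\ell^2},\ \frac{c_0\beta\lambda\sqrt d|w|}2,\ c_0\beta\lambda\Bigr\}.\]
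Hence each factor in \eqref{eqY} is at most
\[\Bigl(\frac{2\pi\ell^2}m\Bigr)^{d/2}+\Bigl(\frac{c_2}{\beta\lambda}\Bigr)^d
+\vol(3rB)\e^{-c_0\beta\lambda}+V\e^{-0.7\lambda},\]
with $c_2$ an absolute constant. Because $\lambda\ell=2\sqrt2\,t$, the second term is smaller than the first once
$t$ is large. The last two terms are negligible by \eqref{eqsizes}. Thus
$\E\vol(\mathcal Y)\le\e^{O(\delta n)}R$.

Finally, if $\cL(A^*)\ge\e^{-d}$, then {\bf PL2} shows that the density of $y'$ given $A^*$ is at most
$\e^{O(\delta n)}\bar f/V^N$. Summing over $b,b'$ and invoking Lemma~\ref{Lemma_rigid}, we obtain
\[\pr[z\text{ is concentrated}]\le o(1)+\e^{O(\delta n)}\bar fR/V^N=o(1)+\exp(-n(\Sigma-O(\delta))).\]
As $\Sigma>0$, this is $o(1)$ if $\delta$ is small enough.
\end{proof}

\end{document}
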